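\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hilb}{\mathbf{Hilb}^d_{\mathbb P^n}}
\newcommand{\GG}{\mathbf G}
\newcommand{\Sym}{\mathrm{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Gorenstein and complete intersection conditions]{Gorenstein and complete intersection conditions for every Hilbert polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every Hilbert polynomial and in every characteristic, we determine the interior of the arithmetically Gorenstein and strict complete intersection loci in a Hilbert scheme of $\PP^n$. In characteristic zero we measure the failure of openness: arithmetically Gorenstein sets of $d>n+2$ points spanning $\PP^n$ have codimension at least $(n-1)(d-2)/4$, with equality for self-associated sets. For non-reduced schemes this inequality is false, but the sharp bound $\binom n2$ holds on every component.
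\end{abstract}

\maketitle

\section*{Introduction}

Arithmetically Gorenstein schemes and strict complete intersections are defined by conditions on their homogeneous coordinate rings. These rings need not vary flatly when the schemes do. Nevertheless, Bertone, Cioffi, Orth and Seiler prove by means of marked bases that both conditions are open in a Hilbert scheme, provided that the Hilbert polynomial is not constant \cite[Sections 5 and 6]{BCOS}.

We complete this theorem to all Hilbert polynomials. For a constant polynomial $d$, the two loci are open exactly when $n=1$ or $d\le2$. In all other cases, the only interior points of the arithmetically Gorenstein locus are those with $h$-vector $(1,n,1)$, and the only interior points of the complete intersection locus are the intersections of two conics in $\PP^2$ (see Theorem~\ref{th:open}). This holds in every characteristic and on every component, smoothable or not.

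In characteristic zero we also count the conditions that the Gorenstein property imposes on a scheme of degree $d>n+2$ spanning $\PP^n$, $n\ge2$. On every component they are at least $\binom n2$ (see Theorem~\ref{th:all}). For reduced schemes they are at least
\[
\frac{(n-1)(d-2)}4
\]
(see Theorem~\ref{th:reduced}). Both bounds are attained precisely for the $h$-vector $(1,n,n,1)$. The second one also holds for non-reduced schemes of socle degree at most $7$, but no bound of order $nd$ holds in general. Indeed, for arbitrarily large $n$, we find such schemes lying only on components of dimension at most $Cd$, with $C$ an absolute constant (see Theorem~\ref{th:small}). We do not determine the first socle degree in which the second bound fails.

For zero-dimensional schemes, Kreuzer, Long and Robbiano compute both loci inside each stratum with fixed Hilbert function \cite{KLR}, and Kleppe studies smoothness and dimension of such strata \cite{Kl}. It is known that deformations of arithmetically Gorenstein points need not be arithmetically Gorenstein \cite{EHS}, that general points spanning $\PP^n$, $n\geq 2$, have this property only for $d=n+2$ (see \cite{ER}), and that the $h$-vector $(1,n,1)$ gives an open locus \cite{CN}. The count $\binom n2$ for self-associated sets of points is classical (see \cite{Co,EP}), and families in $\PP^3$ are studied in \cite{Kl,HSS,EHS}. To our knowledge, the description of the interior on all components and the bounds for arbitrary $n$ and arbitrary $h$-vectors are new.

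After some preliminaries, in Section~\ref{sec:embed} we deform the embedding of a finite scheme while keeping its algebra fixed. This standard construction, together with a deformation of the Frobenius map, gives the interior of the two loci in Section~\ref{sec:open}. Together with a count of border terms, it gives the bounds of Section~\ref{sec:border}. Section~\ref{sec:double} contains an estimate for double points, which is applied to reduced schemes in Section~\ref{sec:reduced}. The small components are constructed in Section~\ref{sec:small}, and two numerical inequalities are checked in the Appendix.

\section{Preliminaries on zero-dimensional schemes}

Let $\kk$ be an algebraically closed field and $S:=\kk[x_1,\dots,x_n]$. Given a zero-dimensional scheme $Z\subset\PP^n$ of degree $d$, we choose coordinates so that $Z\subset\Af^n=\{x_0\ne0\}$. Let $I\subset S$ be its ideal, $A:=S/I$, and $F_j\subseteq A$ the image of the polynomials of degree $\le j$. We write $I_{\le j}$ for the space of elements of $I$ of degree $\le j$.

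The Hilbert function of $Z$ is $H_Z(j)=\dim F_j$. Its Artinian reduction is $B:=\bigoplus_jF_j/F_{j-1}=S/J$, where $J$ is generated by the top degree forms of the elements of $I$. The \emph{$h$-vector} of $Z$ is $h=(h_0,\dots,h_s)$, with $h_j:=\dim B_j$ and $h_s\ne0$. We call $s$ the \emph{socle degree}, and we set $r:=h_1$, the dimension of the linear span of $Z$.

The scheme $Z$ is arithmetically Gorenstein (aG for short) if and only if $h_s=1$ and all the pairings $B_j\times B_{s-j}\to B_s$ are perfect. This condition is open once $h$ is fixed. So the set $\GG(h)\subset\Hilb$ of aG schemes with $h$-vector $h$ is open in the locally closed set of all schemes with $h$-vector $h$.

Let $Z$ be aG. Then $h_j=h_{s-j}$. In particular $s\le1$ if and only if $d\le2$, while $d=r+2$ if $s=2$ and $d\ge2r+2$ if $s\ge3$. We fix a functional $\lambda:A\to\kk$ with kernel $F_{s-1}$. The form $(f,g)\mapsto\lambda(fg)$ is non-degenerate, because the pairings on $B$ are perfect.

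\begin{lemma}\label{lem:shadow}
Let $\mathcal T$ be a non-empty set of terms of degree $j$ in $r$ variables, and $\mathcal T^+$ the set of their products with these variables. Then:
\begin{itemize}
\item[(i)] $|\mathcal T^+|\ge|\mathcal T|+r-1$;
\item[(ii)] $|\mathcal T^+|\ge\frac{r+j}{j+1}|\mathcal T|$;
\item[(iii)] $|\mathcal T^+|\ge\frac{r+3}4|\mathcal T|$, if $|\mathcal T|\le\binom{r+2}3$.
\end{itemize}
\end{lemma}

\begin{proof}
Use the lexicographic order with $x_1<\dots<x_r$. If $\tau$ is the largest term of $\mathcal T$, the terms in $x_1\mathcal T$ and $x_2\tau,\dots,x_r\tau$ are distinct, which gives (i).

For (ii), give the pair $(x^\alpha,x_i)$ the weight $\alpha_i+1$. The total weight is $(r+j)|\mathcal T|$, and the pairs with a given product have total weight at most $j+1$.

For $j\le3$, item (iii) follows from (ii). For $j>3$, Macaulay's theorem \cite[Section 4.2]{BH} says that a lexicographic segment minimizes $|\mathcal T^+|$ for given $|\mathcal T|$. This segment is $x_r^{j-3}$ times a set of cubic terms, to which (ii) applies.
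\end{proof}

Item (ii), applied to an initial ideal in $n+1$ variables, gives the well-known inequality
\begin{equation}\label{eq:growth}
H(j)\le\tfrac{n+j}{j}\,H(j-1)
\end{equation}
for the Hilbert function $H$ of any subscheme of $\PP^n$.

\section{Re-embeddings and Hilbert scheme}\label{sec:embed}

Let $\Omega\subseteq A^{\oplus n}$ be the open set of the $a=(a_1,\dots,a_n)$ such that the elements $x_i+a_i$ generate the algebra $A$. Each $a\in\Omega$ embeds $\mathrm{Spec}\,A$ as a subscheme $Z_a\subset\Af^n$. This defines a morphism $\Omega\to\Hilb$ with $Z_0=Z$.

\begin{definition}
If $Z$ is aG, we denote by $w(Z)$ the dimension of the space
$\{(\partial_1f,\dots,\partial_nf)\in A^{\oplus n}:f\in I_{\le s-1}\}$.
\end{definition}

\begin{lemma}\label{lem:sigma}
If $Z$ is aG, the set $\Sigma:=\{a\in\Omega:H_{Z_a}(s-1)<d\}$ has dimension at most $nd-w(Z)$ at the origin.
\end{lemma}

\begin{proof}
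Let $g_1,\dots,g_{d-1}$ be polynomials of degree $\le s-1$ that give a basis of $F_{s-1}$. For $f\in I_{\le s-1}$, the function
\[
a\longmapsto g_1(x+a)\wedge\dots\wedge g_{d-1}(x+a)\wedge f(x+a)\in\textstyle\bigwedge^dA
\]
vanishes on $\Sigma$. Up to a non-zero constant, its linear part at the origin is $\lambda(\sum_ia_i\partial_if)$. By non-degeneracy, these linear parts span a space of dimension $w(Z)$.
\end{proof}

\begin{proposition}\label{prop:codim}
Let $X$ be an irreducible component of $\Hilb$ and let $G\subseteq X\cap\GG(h)$ be irreducible and locally closed. Then $\dim X-\dim G\ge w(Z)$ for every $[Z]\in G$.
\end{proposition}

\begin{proof}
Take an open neighbourhood $U\subseteq X$ of $[Z]$ whose members lie in $\Af^n$ and over which the universal algebra is a free module. The sets $\Omega$ of these members form an open subset $\Omega_U\subseteq U\times\kk^{nd}$, with a morphism $\Phi:\Omega_U\to\Hilb$. The image of $\Phi$ is irreducible and contains $U$, so it is a dense subset of $X$.

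Let $\Gamma$ be a component of $\Phi^{-1}(G)$ containing $(G\cap U)\times\{0\}$. It dominates $G$, so $\dim\Gamma\ge\dim G+nd$ by the theorem on fibre dimensions. The fibre of the projection $\Gamma\to U$ over $[Z]$ contains $0$ and lies in $\Sigma$. Hence $\dim\Gamma\le\dim X+nd-w(Z)$ by Lemma~\ref{lem:sigma}.
\end{proof}

\section{Openness conditions by re-embeddings}\label{sec:open}

Re-embeddings do not always move a scheme: in characteristic $p$, the ideal $(x_1^p,\dots,x_n^p)$ has $w(Z)=0$. The next lemma shows that the Frobenius map is the only cause of this.

\begin{lemma}\label{lem:frob}
Let $Z$ be aG with $r=n\ge3$, $s\ge3$ and $w(Z)=0$. Then $\kk$ has characteristic $p>0$ and $I$ is generated by elements of $S':=\kk[x_1^p,\dots,x_n^p]$.
\end{lemma}

\begin{proof}
By hypothesis $I_{\le s-1}$ is stable under the partial derivatives. In characteristic zero this forces $I_{\le s-1}=0$, and then $n=h_{s-1}=\dim S_{s-1}>n$. So the characteristic is $p>0$.

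Write $f\in I_{\le s-1}$ as $\sum x^\alpha f_\alpha$, with $0\le\alpha_i<p$ and $f_\alpha\in S'$. If $\alpha$ is maximal with $f_\alpha\ne0$, then $\partial^\alpha f=\alpha!f_\alpha$. By induction every $f_\alpha$ lies in $I_{\le s-1}$. Let $J'\subseteq J$ be generated by the top degree forms of the elements of $I_{\le s-1}\cap S'$. We have shown that $J'$ and $J$ agree in degrees $\le s-1$. It is enough to prove $J'=J$.

Let $\OO$ be the set of terms outside an initial ideal of $J'$. It has exactly $h_{s-1}=n$ terms of degree $s-1$. The initial ideal is generated by $p$-th powers, so every $\tau\in\OO$ divides a term $\bar\tau=(x_1\cdots x_n)^{p-1}x^{p\beta}\in\OO$.

Suppose that $\deg\bar\tau\ge s+1$. The numbers of divisors of $\bar\tau$ in the various degrees form a symmetric unimodal sequence, and $2\le s-1\le\deg\bar\tau-2$. So $\bar\tau$ has at least as many divisors of degree $s-1$ as of degree $2$. The latter are more than $n$: for $n\ge4$ because $\binom n2>n$, and for $n=3$ because $\deg\bar\tau\ge4$ and so some square divides $\bar\tau$. This is a contradiction.

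Hence every $\tau\in\OO$ of degree $\ge s$ has degree $s$ and equals $\bar\tau$. Each such term gives $n$ terms $\tau/x_i\in\OO$ of degree $s-1$, and each of these determines $\beta$. So there is at most one such $\tau$. Since $h_s=1$, we obtain $J'=J$.
\end{proof}

\begin{theorem}\label{th:open}
Let $Z\subset\PP^n$ be a non-empty aG scheme of any dimension. Then $[Z]$ is an interior point of the aG locus of its Hilbert scheme if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\dim Z>0$;
\item[(b)] $\dim Z=0$, and $n=1$ or $d\le2$;
\item[(c)] $\dim Z=0$ and the $h$-vector is $(1,n,1)$.
\end{itemize}
A strict complete intersection is an interior point of the strict complete intersection locus if and only if it satisfies {\rm(a)} or {\rm(b)}, or $n=2$ and it is the intersection of two conics.
\end{theorem}

\begin{proof}
Case (a), for both loci, is the theorem of \cite{BCOS} recalled in the Introduction. In case (b) every point of $\Hilb$ is a complete intersection. In case (c) the Hilbert function is the largest possible. By semicontinuity it is constant near $[Z]$, so $\GG(h)$ is open.

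Conversely, let $\dim Z=0$, $n\ge2$, $d\ge3$, and assume that (c) fails. Then $s\ge2$, and either $r<n$, or $r=n$ and $s\ge3$.

If $r<n$, we may assume $x_n=0$ in $A$. Take $a\ne0$ in the socle of a local factor of $A$, so that $Aa=\kk a$. By non-degeneracy $\lambda(a)\ne0$, hence $a\notin F_{s-1}$. For $t\ne0$, embed $\mathrm{Spec}\,A$ by $(x_1,\dots,x_{n-1},ta)$. In the new Artinian reduction, the class of $a$ is a non-zero socle element of degree $1$. As $d\ge3$, the new scheme is not aG. So $[Z]$ is not interior.

Now let $r=n$ and $s\ge3$, so that $d\ge2n+2$. Suppose that $[Z]$ has an open neighbourhood $U$ made of aG schemes. We may assume that they all lie in $\Af^n$ and span $\PP^n$. Then they all have socle degree at least $3$.

If $n=2$, the Hilbert scheme is irreducible \cite{Fo}, so $U$ contains a general set of $d\ge6$ points. Its $h$-vector is $(1,2,\dots,j)$ with $j\ge3$, followed by at most one more entry. This is not symmetric, a contradiction.

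If $n\ge3$, replace $U$ by its non-empty open subset where the socle degree is minimal, and replace $Z$ by a member of $U$ whose support has the largest number of points. The set $\Sigma$ of Lemma~\ref{lem:sigma} is then a neighbourhood of the origin, so $w(Z)=0$. By Lemma~\ref{lem:frob}, the characteristic is $p>0$ and $Z=\varphi_0^{-1}(Z')$ for a finite scheme $Z'$, where
\[
\varphi_t:\Af^n\to\Af^n,\qquad \varphi_t(x):=(x_1^p+tx_1,\dots,x_n^p+tx_n).
\]
The map $(x,t)\mapsto(\varphi_t(x),t)$ is finite and flat of degree $p^n$. So the schemes $\varphi_t^{-1}(Z')$ form a flat family, whose general member is in $U$. For $t\ne0$ the map $\varphi_t$ is \'etale, so this member has $p^n$ times as many points as $Z$. This contradicts the choice of $Z$.

Finally, complete intersections are aG, and in $\PP^2$ the converse holds by Serre's theorem. A complete intersection with $r=n$ has $s\ge n$, so it cannot satisfy (c) for $n\geq3$. The last assertion follows.
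\end{proof}

\begin{corollary}
Each of the two loci is open if and only if the Hilbert polynomial is non-constant, or $n=1$, or the Hilbert polynomial is a constant $d\le2$.
\end{corollary}

\begin{proof}
For $n\ge2$ and $d\ge3$, a set of $d$ collinear points lies in both loci and is interior to neither.
\end{proof}

\begin{example}
The loci need not even be locally closed. Four general points of $\PP^2$ specialize to four points of which exactly three are collinear, and these specialize to four collinear points. The first and last sets are complete intersections, and the middle one is not aG.
\end{example}

\section{Codimension bounds by border terms}\label{sec:border}

\emph{From now on $\kk$ has characteristic zero.} For $G\subseteq X\cap\GG(h)$ as in Proposition~\ref{prop:codim}, we set
\[
\delta(G,X):=\dim X-\dim G-(n-r)(d-r-1).
\]
The subtracted term is the number of conditions for $d$ points to lie in some $r$-plane. It vanishes when $r=n$.

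\begin{theorem}\label{th:all}
Let $X$ be any irreducible component of $\Hilb$ and let $G\subseteq X\cap\GG(h)$ be irreducible and locally closed, with $s\ge3$.
\begin{itemize}
\item[(i)] $\delta(G,X)\ge\binom r2+(s-3)(r-1)$.
\item[(ii)] If $s\le7$, then $\delta(G,X)\ge(r-1)(d-2)/4$. The inequality is strict when $r\ge2$ and $s\ge4$.
\item[(iii)] If $s=3$ and $G$ is an irreducible component of $X\cap\GG(h)$, then $\delta(G,X)=\binom r2=(r-1)(d-2)/4$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $[Z]\in G$ and a degree compatible term order. Let $\OO$ be the set of terms outside the initial ideal of $I$. Its part $\OO_j$ of degree $j$ has $h_j$ elements, and $\OO$ involves exactly $r$ variables. A \emph{border term} is a term $x_i\tau\notin\OO$ with $\tau\in\OO$.

For each border term of degree $\le s-1$, choose an element of $I_{\le s-1}$ with that leading term. A non-trivial linear combination $f$ of these elements has leading term $x_i\tau$, with $\tau\in\OO$. Then $\partial_if$ has leading term $\tau$, so $\partial_if\notin I$. Hence $w(Z)$ is at least the number of border terms of degree $\le s-1$.

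Among them, $(n-r)H_Z(s-2)=(n-r)(d-r-1)$ involve a variable outside $\OO$. Computing $\OO_j^+$ in the $r$ variables of $\OO$, and using $|\OO_1^+|=\binom{r+1}2$ and $h_{s-1}=r$, we find that the number of the others is
\[
\sum_{j=1}^{s-2}\bigl(|\OO_j^+|-h_{j+1}\bigr)=\binom r2+\sum_{j=2}^{s-2}\bigl(|\OO_j^+|-h_j\bigr).
\]
By Proposition~\ref{prop:codim} this is a lower bound for $\delta(G,X)$. Item (i) follows from Lemma~\ref{lem:shadow}(i).

If $s\le7$, the symmetry of $h$ gives $h_j\le\binom{r+2}3$ for every $j$. By Lemma~\ref{lem:shadow}(iii),
\[
\delta(G,X)\ge\binom r2+\frac{r-1}4(d-2r-2)=\frac{(r-1)(d-2)}4.
\]
If $r\ge2$ and $s\ge4$, Lemma~\ref{lem:shadow}(ii) gives a strictly better estimate for the summand $j=2$.

For (iii), choose $[Z]$ on no other component of $X\cap\GG(h)$. Near $[Z]$, the set $\OO$ is a basis of the universal algebra. We impose the following equations. For each of the $n-r$ variables outside $\OO$, the coefficients of the $d-r-1$ basis terms of degree $\ge2$ vanish. For each of the $\binom r2$ terms in $\OO_1^+\setminus\OO_2$, the coefficient of the unique cubic basis term vanishes. These equations hold at $[Z]$ and force the $h$-vector $(1,r,r,1)$, so near $[Z]$ their zero set lies in $\GG(h)$. Krull's theorem gives $\delta(G,X)\le\binom r2$.
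\end{proof}

\section{Hilbert functions of double points}\label{sec:double}

For a finite set $Y\subset\Af^n$, let $2Y$ be the scheme defined by the square of its ideal. The problem of bounding $H_{2Y}$ in terms of $H_Y$ is studied for $n=2$ in \cite{GMS}. Item (i) below is classical.

For item (ii) we use Edmonds' theorem \cite{Ed}: a finite spanning family in a vector space contains $a$ disjoint bases if, for every subfamily whose span has codimension $\kappa$, the complementary subfamily has at least $a\kappa$ elements. Sampling from disjoint bases is a known technique in matroid theory (see \cite{CCV}).

\begin{proposition}\label{prop:double}
If $a\ge1$ and $H_Y(a)=|Y|$, then
\[
{\rm(i)}\ \ H_{2Y}(2a+1)=(n+1)|Y|,\qquad
{\rm(ii)}\ \ H_{2Y}(2a)\ge\Bigl(1+\frac{an}{a+1}\Bigr)|Y|.
\]
\end{proposition}

\begin{proof}
For $P\in Y$, choose $f_P$ of degree $\le a$ which is $1$ at $P$ and $0$ on $Y\setminus\{P\}$. The products of the $f_P^2$ with polynomials of degree $\le1$ give (i).

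For (ii), let $K$ be the space of the families $(\mu_P,v_P)_{P\in Y}$ in $\kk\oplus\kk^n$ such that
\begin{equation}\label{eq:relation}
\sum_P\bigl(\mu_Pf(P)+\partial_{v_P}f(P)\bigr)=0\quad\text{whenever }\deg f\le2a.
\end{equation}
We must prove $\dim K\le n|Y|/(a+1)$. Since $H_Y(2a)=|Y|$, an element of $K$ is determined by the vectors $v_P$.

Let $C_P\subseteq\kk^{Y\setminus\{P\}}$ be the space of the $\gamma$ for which there is $v\in\kk^n$ with
\[
\sum_{Q\ne P}\gamma_Qg(Q)=\partial_vg(P)\quad\text{whenever }\deg g\le a\text{ and }g(P)=0.
\]
Taking $g$ linear, and then $g=f_Q$, we see that $\gamma$ and $v$ determine each other. So $\dim C_P\le n$. Applying \eqref{eq:relation} to $f_Pg$, we find that $v_P$ corresponds to the element of $C_P$ with $\gamma_Q=-\partial_{v_Q}f_P(Q)$. This coordinate vanishes if $v_Q=0$. Given any total order on $Y$, we filter $K$ by the successive vanishing of the $v_P$ and obtain
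\begin{equation}\label{eq:order}
\dim K\le\sum_P\dim\{\gamma\in C_P:\gamma_Q=0\text{ for all }Q<P\}.
\end{equation}

We claim that the support of a subspace $C'\subseteq C_P$ has at least $a\dim C'$ elements. Put $P$ at the origin and choose a linear form $\ell$ which vanishes at no other point of $Y$. It acts on $\kk^{Y\setminus\{P\}}$ by coordinatewise multiplication. It is enough to show that the sum $C'+\ell C'+\dots+\ell^{a-1}C'$ is direct. Otherwise, after dividing by a power of $\ell$, there is a relation $\sum_{j=0}^{a-1}\ell^j\gamma^{(j)}=0$ with $\gamma^{(j)}\in C'$ and $\gamma^{(0)}\ne0$. Pair it with a linear form $g$. For $1\le j\le a-1$, the form $\ell^jg$ has degree $\le a$ and is singular at $P$, so the $j$-th summand contributes zero. Thus $\gamma^{(0)}$ corresponds to $v=0$, a contradiction.

By the claim and Edmonds' theorem, the coordinate functionals on $C_P$ contain $a$ disjoint bases of $C_P^*$. Order $Y$ by independent uniform random numbers $\tau_Q\in[0,1]$. Given $\tau_P=\tau$, each other point precedes $P$ independently with probability $\tau$. The summand of $P$ in \eqref{eq:order} is the codimension of the span of the functionals of these points.

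Reveal the $a$ bases one at a time. If the current span has codimension $\kappa$, the next basis contains $\kappa$ elements that are independent modulo this span. So the expected codimension becomes at most $(1-\tau)\kappa$. Therefore each summand in \eqref{eq:order} has expectation at most $n\int_0^1(1-\tau)^a\,d\tau=n/(a+1)$.
\end{proof}

\section{Gorenstein conditions on sets of points}\label{sec:reduced}

For large $n$ and even socle degree, Proposition~\ref{prop:double} is not enough. We then use the freedom of the points in a large family. Set
\[
c:=\Bigl\lfloor\frac{3n+5}4\Bigr\rfloor,\qquad e:=c-\Bigl\lceil\frac n2\Bigr\rceil,\qquad
\Theta_b:=\binom{c+2b-2}{2b-1}-\binom{e+2b-2}{2b-1}.
\]

\begin{lemma}\label{lem:moving}
Let $G\subseteq\GG(h)$ be an irreducible locally closed set of reduced schemes, with $r=n\ge2$ and $s=2b\geq4$. If $\dim G+1>(3n+1)d/4$, then some $[Z]\in G$ satisfies
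\[
H_{2Z}(2b-1)\ge\Theta_b+d-n-1.
\]
\end{lemma}

\begin{proof}
Put $m:=2b-1$ and $V:=\kk^{n+1}$. If $Z=\{[L_1],\dots,[L_d]\}$ with $L_j\in V$, then $H_{2Z}(m)$ is the dimension of $U_Z:=\sum_jL_j^{m-1}V\subseteq\Sym^mV$. For $[Z]\in G$, the powers $L_j^m$ satisfy a unique linear relation up to scalars. It is given by $\lambda$, so by non-degeneracy none of its coefficients is zero. Hence the set
\[
\Bigl\{(L_1,\dots,L_d):\{[L_1],\dots,[L_d]\}\in G,\ \sum_jL_j^m=0\Bigr\}
\]
has an irreducible component $W$ of dimension $\dim G+1$.

Let $c_i$ be the dimension of the projection of $W$ to the factors $1,\dots,i$, minus that of its projection to the factors $1,\dots,i-1$. Define $c_i'$ in the same way from the factors $i,\dots,d$ and $i+1,\dots,d$. Both sequences have sum $\dim W$, so $c_i+c_i'>(3n+1)/2$ for some $i$. Reversing the order if necessary, assume $c_i\ge c_i'$. Since $c_i\le n+1$, we get $c_i\ge c$ and $c_i'\ge\lceil n/2\rceil$.

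Every tangent vector $(v_j)$ to $W$ satisfies $\sum_jL_j^{m-1}v_j=0$. By generic smoothness, at a general point of $W$ the components $v_i$ of the tangent vectors with $v_{i+1}=\dots=v_d=0$ fill a space of dimension $c_i'$. Fix the first $i-1$ coordinates of a general point of $W$, and set $U:=\sum_{j<i}L_j^{m-1}V$. As the other coordinates vary, $L_i$ sweeps out an irreducible locally closed set $T\subseteq V$ of dimension $\ge c$ such that
\[
E_L:=\{v\in V:L^{m-1}v\in U\}
\]
has dimension $\ge\lceil n/2\rceil$ for all $L\in T$.

Let $\pi:V\to V'$ be a general surjection onto a space of dimension $c$. Then $\pi(T)$ is dense in $V'$, and $\dim\pi(E_L)\ge\lceil n/2\rceil$ for general $L\in T$. Let $\mathcal F$ be the space of forms of degree $m$ on $V'$ that annihilate $\pi(U)\subseteq\Sym^mV'$. Their derivatives at $\pi(L)$ vanish along $\pi(E_L)$. So the map $\psi:V'\to\mathcal F^*$ that they define has generic rank $\rho\le e$.

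Suppose $\mathcal F\ne0$ and take a general $L'\in V'$. By Euler's formula $L'\notin\ker d\psi_{L'}$, so this kernel has a complement $V''$ containing $L'$. Then $\psi(V'')$ has dimension $\rho$ and is dense in $\psi(V')$. Therefore $\mathcal F$ restricts injectively to $V''$. In every case $\dim\mathcal F\le\binom{e+m-1}m$, that is, $\dim\pi(U)\ge\Theta_b$.

Let $Z$ correspond to the chosen point of $W$, so that $U\subseteq U_Z$. As $c\le n$, there is a non-zero $v\in\ker\pi$. The subspace $v\langle L_1^{m-1},\dots,L_d^{m-1}\rangle$ of $U_Z$ is mapped to zero by $\pi$, and it has dimension $H_Z(s-2)=d-n-1$. The inequality follows.
\end{proof}

\begin{theorem}\label{th:reduced}
Let $G\subseteq\GG(h)$ be irreducible and locally closed, with $s\ge3$. If $G$ contains a reduced scheme, then
\[
nd-\dim G\ \ge\ (n-r)(d-r-1)+\frac{(r-1)(d-2)}4 .
\]
The inequality is strict when $r\ge2$ and $s\ge4$.
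\end{theorem}

\begin{proof}
We may assume that all members of $G$ are reduced. The linear span maps $G$ to a Grassmannian of dimension $(r+1)(n-r)$. Passing to the fibres, we reduce to the case $r=n$. The case $n=1$ is trivial. For $s\le7$, apply Theorem~\ref{th:all} to the smoothable component, which has dimension $nd$.

Let $n\ge2$ and $s\ge8$. For $[Z]\in G$, put $u:=H_{2Z}(s-1)$. Then $w(Z)=u-d+1$. By Proposition~\ref{prop:codim}, it is enough to find one $Z$ with
\[
u>u_0:=\frac{(n+3)d-2(n+1)}4 .
\]
For every $a$, the set $Z$ has a subset $Y$ with $|Y|=H_Y(a)=H_Z(a)$, to which Proposition~\ref{prop:double} applies.

If $s=2a+1$, then $a\ge4$ and $H_Z(a)=d/2$. Hence
\[
u\ge\Bigl(1+\frac{4n}5\Bigr)\frac d2\ge\frac{(n+3)d}4>u_0 .
\]

If $s=2b$, then $b\ge4$ and
\[
d=H_Z(b-1)+H_Z(b)\le D_b:=\binom{n+b-1}{n}+\binom{n+b}{n}.
\]
Proposition~\ref{prop:double}(i) gives $u\ge(n+1)H_Z(b-1)$. Proposition~\ref{prop:double}(ii) and \eqref{eq:growth} give $u\ge\gamma_bH_Z(b)$, where
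\[
\gamma_b:=\frac{2b}{n+2b}\Bigl(1+\frac{bn}{b+1}\Bigr).
\]
Thus $u\ge d\bigl(\frac1{n+1}+\frac1{\gamma_b}\bigr)^{-1}$. By Lemma~\ref{lem:A1}, this exceeds $u_0$ if $b=4$ and $n\le6$, or if $b\ge5$ and $n<2b$.

In the remaining cases, we may assume $\dim G+1>(3n+1)d/4$, since otherwise $nd-\dim G>(n-1)d/4$ and we are done. By Lemmas~\ref{lem:moving} and~\ref{lem:A2}, some $[Z]\in G$ then satisfies
\[
u\ge\Theta_b+d-n-1>\frac{(n-1)d}4+\frac{n+1}2+d-n-1=u_0.\qedhere
\]
\end{proof}

\begin{example}
Any $2r+2$ points on a rational normal curve of degree $r$ form a self-associated aG set with $h$-vector $(1,r,r,1)$ (see \cite{EP}). By Theorem~\ref{th:all}(iii), the bounds of Theorems~\ref{th:all} and~\ref{th:reduced} are therefore attained for all $1\le r\le n$.
\end{example}

\section{Construction of small components}\label{sec:small}

We now show that reducedness cannot be removed from Theorem~\ref{th:reduced}. The method of small tangent spaces is due to Iarrobino and Emsalem \cite{IE}; see \cite{SS} for other small components. We apply it to the algebras apolar to the powers of a determinant.

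Let $n=N^2$ and regard $S$ as the ring of polynomial functions on $N\times N$ matrices. We use the Cauchy decomposition $S=\bigoplus_\mu M_\mu$ (see \cite{DEP}). Here $\mu$ runs over the partitions with at most $N$ parts, and $M_\mu$ is spanned by the matrix coefficients of the Schur module $\mathbb S_\mu(\kk^N)$. The $M_\mu$ are pairwise non-isomorphic irreducible modules for $\mathrm{GL}_N\times\mathrm{GL}_N$, and
\begin{equation}\label{eq:weyl}
\dim M_\mu=\prod_{i<j}\Bigl(\frac{\mu_i-\mu_j+j-i}{j-i}\Bigr)^2 .
\end{equation}
Products of matrix coefficients are the matrix coefficients of the tensor product. So $M_\mu M_\nu$ is the sum of the $M_\xi$ such that $\mathbb S_\xi$ occurs in $\mathbb S_\mu\otimes\mathbb S_\nu$. In particular, by Pieri's rule, $M_\mu$ generates the ideal $\bigoplus_{\xi\supseteq\mu}M_\xi$.

\begin{theorem}\label{th:small}
There is an absolute constant $C$ with the following property. For every $N\ge2$ and $n=N^2$, there are zero-dimensional aG schemes $Z\subset\PP^n$ of arbitrarily large degree $d$, with $r=n$ and $s\ge3$, such that every component of $\Hilb$ through $[Z]$ has dimension at most $Cd$.
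\end{theorem}

\begin{proof}
For $k\ge2$, let $J:=(M_{(k+1)})=\bigoplus_{\mu_1>k}M_\mu$ and $B:=S/J$. The socle of $B$ is a sum of modules $M_\mu$, where no box can be added to $\mu$ inside the rectangle $(k^N)$. So it is $M_{(k^N)}=\kk\cdot\det^k$. Hence $Z:=\mathrm{Spec}\,B$ is aG, with $r=n$ and $s=kN$.

The tangent space at $[Z]$ is $\mathrm{Hom}_B(J/J^2,B)$. Since $B$ is self-injective, its dimension is $\dim J/J^2$. By Pieri's rule, $J^2$ is generated by the $M_{(2k+2-i,i)}$ with $0\le i\le k+1$. Thus $J/J^2$ is the sum of the $M_\mu$ with $\mu_1>k$ and $\mu_1+\mu_2\le2k+1$.

Let $\Delta(y):=\prod_{i<j}(y_i-y_j)$. By \eqref{eq:weyl} and convergence of Riemann sums,
\[
q_N:=\lim_{k\to\infty}\frac{\dim J/J^2}{d}
=\frac{\int_{y_1\ge1,\ y_1+y_2\le2}\Delta(y)^2\,dy}{\int_{y_1\le1}\Delta(y)^2\,dy},
\]
where both integrals are restricted to $y_1\ge\dots\ge y_N\ge0$. It is enough to bound $q_N$ independently of $N$.

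In the numerator, substitute $y_1=1+t$ and $y_j=(1-t)z_j$ for $j\ge2$. With $z_1:=(1+t)/(1-t)$, the numerator becomes
\[
\int_0^1(1-t)^{N^2-1}\int_{1\ge z_2\ge\dots\ge z_N\ge0}\Delta(z)^2\,dz_2\cdots dz_N\,dt .
\]
Let $\mathcal L_j$ be the Legendre polynomials. The polynomials $\sqrt{2j+1}\,\mathcal L_j(2z-1)$, $0\le j<N$, are orthonormal on $[0,1]$, and $\Delta$ is a constant multiple of the determinant of their values. Expanding this determinant in both the numerator and the denominator gives
\[
q_N=\int_0^1(1-t)^{N^2-1}\sum_{j=0}^{N-1}(2j+1)\,\mathcal L_j\Bigl(\frac{1+3t}{1-t}\Bigr)^2dt .
\]
For $x\ge1$, Laplace's integral formula gives $|\mathcal L_j(x)|\le(x+\sqrt{x^2-1})^j$. For $x=(1+3t)/(1-t)$ we have
\[
x+\sqrt{x^2-1}=\frac{(\sqrt{1+t}+\sqrt{2t})^2}{1-t}\le\frac{\exp(2\sqrt{2t})}{1-t}.
\]
Using $\sum_{j<N}(2j+1)=N^2$ and then substituting $\sigma=(N-1)^2t$, we obtain
\begin{align*}
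q_N&\le N^2\int_0^1(1-t)^{(N-1)^2}\exp\bigl(4(N-1)\sqrt{2t}\bigr)\,dt\\
&\le4\int_0^\infty\exp\bigl(-\sigma+4\sqrt{2\sigma}\bigr)\,d\sigma<\infty .
\end{align*}
Any $C$ larger than the last integral expression works, for $k$ large enough in terms of $N$.
\end{proof}

\begin{corollary}
Theorem~\ref{th:all}{\rm(ii)} is false without a restriction on $s$, even if $1/4$ is replaced by any other positive constant.
\end{corollary}

\begin{proof}
For $Z$ as in Theorem~\ref{th:small} and any $G\subseteq X$ containing $[Z]$, we have $\delta(G,X)\le\dim X\le Cd$, while $r=N^2$ is arbitrarily large.
\end{proof}

\appendix
\section{Inequalities for Theorem \ref{th:reduced}}

We keep the notation of Section~\ref{sec:reduced}, with $n\ge2$ and $d\le D_b$.

\begin{lemma}\label{lem:A1}
If $b=4$ and $n\le6$, or $b\ge5$ and $n<2b$, then $d\bigl(\frac1{n+1}+\frac1{\gamma_b}\bigr)^{-1}>u_0$.
\end{lemma}

\begin{proof}
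The left-hand side is at least $(n+3)d/4>u_0$ as soon as
\begin{equation}\label{eq:gamma}
\gamma_b\ge\frac{(n+1)(n+3)}{3n+1}.
\end{equation}
Note that $\gamma_b$ increases with $b$. For $b=5$, inequality \eqref{eq:gamma} reads $3n^2(11-n)\ge14n+60$, which holds for $2\le n\le10$. For $10<n<2b$ we have $b\ge6$ and $\gamma_b\ge\frac12(1+\frac{6n}7)$, so \eqref{eq:gamma} follows from $4n^2-29n-35\ge0$.

Let $b=4$. For $n=3,4,5$, inequality \eqref{eq:gamma} reads $\frac{136}{55}\ge\frac{12}5$, $\frac{14}5\ge\frac{35}{13}$ and $\frac{40}{13}\ge3$. For $n=2$ the assertion is $\frac{156}{127}d>\frac{5d-6}4$, which holds because $d\le25$. For $n=6$ it is $\frac{812}{361}d>\frac{9d-14}4$, which holds because $d\le294$.
\end{proof}

\begin{lemma}\label{lem:A2}
If $b=4$ and $n\ge7$, or $b\ge5$ and $n\ge2b$, then
\[
\Theta_b>\frac{(n-1)D_b}4+\frac{n+1}2 .
\]
\end{lemma}

\begin{proof}
First let $b=4$, so that $D_4=(n+1)(n+2)(n+3)(n+8)/24$. For $n=7,8,9$, the pairs $(\Theta_4,D_4)$ are $(784,450)$, $(1680,660)$ and $(3396,935)$, and the inequality holds.

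For $n\ge10$ we have $c\ge(3n+2)/4\ge8$ and $c\ge2e+1$. Hence
\[
\binom{e+6}7\Big/\binom{c+6}7\le\Bigl(\frac{e+6}{c+6}\Bigr)^7\le\Bigl(\frac{19}{28}\Bigr)^7<\frac1{10}.
\]
Moreover $\binom{c+6}7\ge\binom{(3n+26)/4}{7}$. The quotient of the latter by $(n-1)D_4/4$ is a constant multiple of
\[
\frac{3n+2}{n+1}\cdot\frac{3n+22}{n+8}\cdot\frac{(3n+10)(3n+14)}{n-1}\cdot\frac{(3n+18)(3n+26)}{n+3}.
\]
Each factor increases for $n\ge10$, and at $n=10$ the quotient is $32/27$. So $\Theta_4>\frac{16}{15}\cdot\frac{(n-1)D_4}4$, which suffices because $D_4\ge1287$.

It remains to pass from $b$ to $b+1$ when $n\ge2b+2$. In this range
\[
(c+2b-1)(c+2b)\ge\Bigl(\frac{3n}4+2b\Bigr)^2-\frac14\ge4b(n+b).
\]
Since $e\le c$, it follows that
\[
\frac{\Theta_{b+1}}{\Theta_b}\ge\frac{(c+2b-1)(c+2b)}{2b(2b+1)}\ge\frac{2(n+b)}{2b+1}
\ge\frac{(n+b)(n+2b+2)}{(b+1)(n+2b)}=\frac{D_{b+1}}{D_b}.
\]
As $D_{b+1}\ge D_b$, the inequality for $b$ implies the one for $b+1$.
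\end{proof}

\end{document}
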